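# Integral formality for the nilpotent cone and a modular derived Springer correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** With coefficients of characteristic zero, the equivariant derived category generated by the Springer sheaf is known to be a category of dg-modules over the smash product of the Weyl group with a polynomial ring. We prove this in every very good characteristic, including those that divide the order of the Weyl group. For $GL_n$ we describe the whole equivariant derived category of the nilpotent cone over the integers. For $SL_2$ in characteristic 2 we show that formality fails.

## 1. Introduction

One would like to have algebraic models for the equivariant derived categories that occur in representation theory. For the nilpotent cone $\mathcal N$ of a connected reductive group $G$, Rider [Ri] found such a model for the category generated by the Springer sheaf $\mathbf A$. Her theorem has been reproved or extended by Polishchuk and Van den Bergh [PV], by Rider and Russell [RR], Gunningham [Gu] and Li [Li] for the generalized Springer correspondence, by Solleveld [So] for graded Hecke algebras, by Antor [An] for general maps of Springer type, and by Eberhardt and Stroppel [ES] for motives. All of these works use coefficients of characteristic zero. With modular coefficients there are formality theorems for flag varieties [RSW, AR, We]. On $\mathcal N$ there are results about perverse sheaves, such as Juteau's modular Springer correspondence [Ju] and Mautner's equivalence with modules over the Schur algebra [Mau].

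Here we take $G$ over $\mathbb C$, with the classical topology, and coefficients in a commutative noetherian ring $k$ of finite global dimension. Let $D^b_{G,\mathrm{Spr}}(\mathcal N,k)$ be the thick subcategory generated by $\mathbf A$. Suppose that $G=GL_n$, or that every prime which is not very good for $G$ is invertible in $k$. Our main result, Theorem 6.4, is an equivalence of triangulated categories
$$D^b_{G,\mathrm{Spr}}(\mathcal N,k)\cong \mathcal D^{dg}_{per}\big(k[W]\,\#\,H^\bullet_G(\mathscr B,k)\big).\tag{1.1}$$
In this formula $W$ is the Weyl group, $\mathscr B$ is the flag variety, and the smash product has zero differential. The order of $W$ need not be invertible in $k$. For a field of characteristic zero, (1.1) is the complex form of Rider's theorem.

For $GL_n$ we obtain the entire constructible category, over any $k$ and in particular over $\mathbb Z$ (Theorem 5.5):
$$D^b_{GL_n,c}(\mathcal N,k)\cong \mathcal D^{dg}_{per}\Big(\big(\mathrm{Mat}_n(k[x])^{\otimes n}\big)^{\mathfrak S_n}\Big),\qquad \deg x=2.\tag{1.2}$$
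The degree zero part of this ring is the Schur algebra.

The proofs in characteristic zero rest on weights. Modulo a prime, weight arguments in general give formality only in a range (see [EH]), and we replace them by two new ingredients. The first is a bimodule, built by twisting the Grothendieck sheaf by an invertible sheaf of $k[u]$-modules with $\deg u=-2$. It turns the degree two classes into monodromy operators. These have degree zero, so their relations with $W$ hold coherently. The second is a criterion that removes the variable $u$. Together they settle the classical groups. The exceptional groups are then reduced to Levi subgroups of type $A$.

Some hypothesis on $k$ is necessary, and "very good" cannot be replaced by "good": formality fails for $SL_2$ in characteristic 2 (Proposition 6.5). We do not determine what happens at the other excluded primes.

**Organization of the paper.** Section 2 fixes conventions, and Section 3 contains two algebraic criteria for formality. In Section 4 we compute the relevant Ext groups as sheaves on the adjoint quotient. Section 5 treats the classical groups and proves (1.2). Section 6 proves (1.1) and gives the counterexample. A lemma on parabolic induction is proved in the appendix.

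## 2. Basics on dg-rings and formality

A *dg-ring* is a dg-algebra over $k$. Morphisms of dg-rings are taken in the homotopy category, and tensor products are derived. We write $\mathcal D^{dg}_{per}(\mathcal R)$ for the thick subcategory of the derived category of right dg-modules generated by $\mathcal R$.

For a $G$-space $X$, let $D_G(X)$ be the stable $k$-linear $\infty$-category of equivariant sheaves. Its bounded objects form the category of [BL]. Stalks need not be finitely generated unless we add the subscript $c$. We use the enhancement to regard $\mathrm{REnd}(F)$ as a dg-ring, functorially, and to glue objects along $G$-stable open covers. By derived Morita theory [Lu, §7.1.2], $\mathrm{RHom}(F,-)$ is an equivalence
$$\langle F\rangle\cong\mathcal D^{dg}_{per}(\mathrm{REnd}(F)),\tag{2.1}$$
where $\langle F\rangle$ is the thick subcategory generated by $F$.

**Definition 2.1.** A dg-ring $\mathcal R$ is *even* if $H=H^\bullet(\mathcal R)$ vanishes in odd and in negative degrees, and each $H^i$ is a free $k$-module.

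A cofibrant model of an even dg-ring is homotopy equivalent to $H$ as a complex, so the usual theory of minimal models applies [LH]. There is an $A_\infty$-structure $m=(m_2,m_4,m_6,\dots)$ on $H$, with $\deg m_n=2-n$, and an $A_\infty$-quasi-isomorphism $\mathcal R\to(H,m)$ inducing the identity on $H$. The dg-ring $\mathcal R$ is formal if and only if $(H,m)$ is $A_\infty$-isomorphic to $(H,m_2)$. Units may be ignored in this statement.

Suppose that $m_j=0$ for $2<j<n$. Then $m_n$ defines a Hochschild class
$$[m_n]\in HH^{n,2-n}(H,H),$$
where the second index is the internal degree. If this class vanishes, $m_n$ can be removed by an isomorphism whose only components are the identity and a map of arity $n-1$.

Filtering Hochschild cochains of $\mathcal R$ by arity gives a spectral sequence with second page $HH^{\bullet,\bullet}(H,H)$. Let $e\in HH^{1,0}(H,H)$ be the *Euler class*, given by the derivation that multiplies $H^{2i}$ by $i$. If $m_j=0$ for $2<j<n$, then the second page equals page $n-1$, and $d_{n-1}$ is the bracket with $m_n$. Hence
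$$d_{n-1}(e)=\pm\tfrac{n-2}{2}\,[m_n].\tag{2.2}$$
This way of detecting formality comes from Kaledin [Ka] and Manetti [Man]; see [Em] for general base rings.

## 3. Two formality criteria

### 3.1. Removing the variable $u$

Let $k_\nu=k[u]/(u^\nu)$, with $\deg u=-2$ and zero differential. For an even dg-ring $\mathcal R$ put $\widehat{\mathcal R}=\varprojlim_\nu\mathcal R\otimes k_\nu$. Then $H^0(\widehat{\mathcal R})=\prod_iH^{2i}u^i$. Let $H^\flat$ be the ring $H$ placed entirely in degree zero.

**Proposition 3.1.** *Let $\mathcal R$ be even. Suppose there is a morphism of dg-rings $\phi:H^\flat\to\widehat{\mathcal R}$ which on cohomology satisfies*
$$\phi(h)\equiv hu^i\pmod{u^{i+1}}\qquad\text{for all }h\in H^{2i}.$$
*Then $\mathcal R$ is formal.*

*Proof.* Since $H^\flat$ is free over $k$, the morphism $\phi$ is represented by an $A_\infty$-morphism. Compose it with the $u$-linear extension of $\mathcal R\to(H,m)$, and then set $u=1$. We get a morphism of $\mathbb Z/2$-graded $A_\infty$-algebras
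$$f:(H,m_2)\to(\widehat H,m),\qquad \widehat H=\textstyle\prod_iH^i.$$
Its components of even arity vanish, and $f_1(h)$ is $h$ plus terms of higher degree. In particular $f_1$ is injective, and for every integer $c$
$$\widehat H=f_1(H^{<c})\oplus\widehat H^{\ge c}.\tag{3.1}$$

Write each multilinear map of arity $n$ as the sum of its homogeneous parts. Define the *excess* of a part to be its degree minus $(1-n)$ if the map is a component of a morphism, and its degree minus $(2-n)$ if the map is an operation. Excess is additive under the substitutions in the $A_\infty$-identities. The operations $m_n$ have excess zero.

We first make a Birkhoff-type factorization $f=\psi\circ g$ of maps of tensor coalgebras. We require $g_1=\mathrm{id}$ and $\psi_1=f_1$, that $g_n:H^{\otimes n}\to H$ have only parts of negative excess for $n>1$, and that $\psi_n:H^{\otimes n}\to\widehat H$ have only parts of non-negative excess. The equation in arity $n>1$ is
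$$f_1g_n+\psi_n=f_n-(\text{terms in the }g_j,\psi_j\text{ with }j<n).$$
On inputs of total degree $d$, it has a unique solution by (3.1) with $c=d+1-n$. The solution is zero for even $n$.

The coalgebra map $g$ is invertible, so there is a unique $\mathbb Z/2$-graded $A_\infty$-structure $m'$ on $H$ for which $g:(H,m_2)\to(H,m')$ is a morphism. We have $m'_1=0$ and $m'_2=m_2$. For $n>2$, the identity for $g$ expresses $m'_n$ as a sum of terms built from $m_2$, the $m'_i$ with $i<n$, and the $g_j$. Each term contains some $g_j$ with $j>1$. By induction, $m'_n$ has only parts of negative excess.

Now $\psi=f\circ g^{-1}$ is a morphism $(H,m')\to(\widehat H,m)$. Suppose that $n>2$ is minimal with $m'_n\ne0$. The identity for $\psi$ in arity $n$ expresses $f_1m'_n$ in terms of $m$ and $\psi$ alone. So $f_1m'_n$ has only parts of non-negative excess, and (3.1) forces $m'_n=0$. Therefore $m'=m_2$.

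Finally, take the part of excess zero in each identity for $\psi$. As no factor has negative excess, the parts of excess zero of the $\psi_n$ satisfy these identities by themselves. They form a $\mathbb Z$-graded $A_\infty$-morphism $(H,m_2)\to(H,m)$ whose first component is the identity. ∎

### 3.2. Separable extensions

The next statement is a variant of the transfer theorems [Man, Theorem 6.8] and [MSZ, Theorem B], which are proved in characteristic zero.

**Proposition 3.2.** *Let $\mathcal R'\to\mathcal R$ be a morphism of even dg-rings, inducing $H'\to H$. Assume that*

1. *$\mathcal R'$ is formal;*
2. *$H$ is free as a left and as a right $H'$-module;*
3. *the multiplication $\mathcal R\otimes_{\mathcal R'}\mathcal R\to\mathcal R$ has a section in the derived category of $\mathcal R$-bimodules.*

*If $n\geq4$ is even and a minimal model of $\mathcal R$ has $m_j=0$ for $2<j<n$, then $\frac{n-2}2[m_n]=0$.*

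*Proof.* Consider the maps of filtered Hochschild complexes
$$C(\mathcal R,\mathcal R)\xrightarrow{\ \alpha\ }C(\mathcal R',\mathcal R)\xleftarrow{\ \beta\ }C(\mathcal R',\mathcal R').$$
The middle complex is obtained by mapping the bar resolution of $\mathcal R\otimes_{\mathcal R'}\mathcal R$ into $\mathcal R$. By (2), the cohomology groups of the terms of this resolution form a projective bimodule resolution of $H\otimes_{H'}H=H^\bullet(\mathcal R\otimes_{\mathcal R'}\mathcal R)$.

So the first two spectral sequences are the universal coefficient spectral sequences for bimodule maps $X\to\mathcal R$, with $X=\mathcal R$ and $X=\mathcal R\otimes_{\mathcal R'}\mathcal R$. The map $\alpha$ is induced by multiplication. From the second page on, this spectral sequence is a functor of $X$ on the derived category [EKMM, §§IV.4–5]. By (3), $\alpha$ is therefore split injective on all these pages.

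On the second page $\alpha(e)=\beta(e')$, where $e'$ is the Euler class of $H'$. By (1), all differentials vanish on $e'$. Hence $d_{n-1}(e)=0$, and we conclude by (2.2). ∎

## 4. Background on Springer sheaves

### 4.1. Springer and Grothendieck sheaves

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and put $S=H^\bullet_G(\mathscr B,k)=H^\bullet(BT,k)$. For a parabolic subgroup $P\supset B$, let $W_P\subset W$ be its Weyl group and $\mathfrak u_P$ the nilradical of its Lie algebra $\mathfrak p$.

Let $\mathbf A_P$ be the direct image of the constant perverse sheaf under $G\times^P\mathfrak u_P\to\mathcal N$. Let $\mathbf G_P=R\mu_{P*}\underline k$, where $\mu_P:G\times^P\mathfrak p\to\mathfrak g$. The Springer sheaf is $\mathbf A=\mathbf A_B$, and the Grothendieck sheaf is $\mathbf G=\mathbf G_B$.

Identify $\mathfrak g$ with its dual by an invariant form. The Fourier–Sato transform is fully faithful on conic equivariant sheaves, and it takes $\mathbf G_P$ to $\mathbf A_P$ up to a shift independent of $P$ ([KS, §3.7], [Ac, §§6.9, 8.2]). It is given by a kernel, so it lifts to the enhancements. Thus any finite sum of the $\mathbf A_P$ has the same dg-ring of endomorphisms as the corresponding sum of the $\mathbf G_P$. We put
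$$\mathcal R_G=\mathrm{REnd}(\mathbf G)\simeq\mathrm{REnd}(\mathbf A).$$

We call $(G,k)$ *classical* if $G=GL_n$, or if $G$ is one of $Sp_{2n}$, $SO_{2n}$, $SO_{2n+1}$ and $2\in k^\times$. For every Levi subgroup $L\supset T$ of a classical pair, the usual descriptions by Chern, Pontryagin and Euler classes show that
$$H^\bullet(BL,k)=S^{W_L},\ \text{ a free }k\text{-module}.\tag{4.1}$$
This also holds for $L=T$ in any group.

**Definition 4.1.** An *admissible module* is a $k[W]$-module with a decomposition $Y=\bigoplus_Pk[W/W_P]\otimes N_P$, where the $N_P$ are free $k$-modules of any rank. Unless $(G,k)$ is classical, we require $N_P=0$ for $P\ne B$. We put $\mathbf G(Y)=\bigoplus_PR\mu_{P*}\underline{N_P}$.

### 4.2. Sheaves on the adjoint quotient

Let $q:\mathfrak t\to\mathfrak c=\mathfrak t/W$ and $\chi:\mathfrak g\to\mathfrak c$ be the quotient maps. For an open set $O\subset\mathfrak c$ write $\mathfrak g_O=\chi^{-1}(O)$. Let $j:\mathfrak c^{rs}\to\mathfrak c$ be the inclusion of the regular semisimple locus. Direct images written without $R$ are underived.

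Call a sheaf $\mathcal F$ on an open subset of $\mathfrak c$ *saturated* if $\mathcal F\to j_*j^*\mathcal F$ is an isomorphism. This is a local property. Since $j_*j^*$ is left exact, the snake lemma shows that it is stable under extensions.

For a $W$-equivariant local system $\mathcal L$ on $q^{-1}(O)$, put $\mathcal L^\natural=(q_*\mathcal L)^W$. This sheaf is saturated, because removing complex hyperplanes does not disconnect a ball. We use the same notation for other finite group actions.

**Lemma 4.2.** *Let a finite group $W'$ act linearly on $\mathsf B$, a real vector space or an invariant open ball about the origin of one. For any $k[W']$-module $N$, we have $R\Gamma(\mathsf B/W',\underline N^\natural)=N^{W'}$, concentrated in degree zero.*

*Proof.* After a radial homeomorphism, $\mathsf B$ is a vector space. The sheaf is conic on the cone $\mathsf B/W'$, so its cohomology is its stalk at the vertex [KS, Proposition 3.7.5]. ∎

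For bounded objects $F,F'\in D_G(\mathfrak g_O)$, let $\mathcal E^i(F,F')$ be the sheaf on $O$ associated with
$$O'\mapsto\mathrm{Hom}_{D_G(\mathfrak g_{O'})}(F,F'[i]).$$
There is a spectral sequence
$$H^a(O,\mathcal E^i(F,F'))\Rightarrow\mathrm{Hom}(F,F'[a+i]).\tag{4.2}$$

These sheaves are easy to compute over $\mathfrak c^{rs}$, since $\mathfrak g^{rs}=G\times^{N_G(T)}\mathfrak t^{rs}$. Suppose that $F$ restricts on $\mathfrak t^{rs}$ to a local system $\mathcal L$ of free modules. Suppose also that $F'$ is there, locally and $T$-equivariantly, a finite sum of shifted constant sheaves. Let $\mathcal H_T(F')$ be the graded $W$-equivariant local system with stalks $H_T^\bullet(\{t\},F')$. Then
$$j^*\mathcal E^\bullet(F,F')=\mathcal Hom(\mathcal L,\mathcal H_T(F'))^\natural,\tag{4.3}$$
compatibly with composition. Here and below, Hom into a graded module is taken degree by degree.

For example, the fibre of $\mu_P$ over $t\in\mathfrak t^{rs}$ is $W/W_P$. So $\mathbf G(Y)$ restricts to $\underline Y$, and $\mathcal H_T(\mathbf G(Y))=\underline{S\otimes Y}$.

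### 4.3. The Steinberg variety

The next proof is a sheaf-theoretic form of the standard argument that filters the Steinberg variety; compare [CG]. Closely related convolution algebras in type $A$ are studied over $\mathbb Z$ in [MM].

**Proposition 4.3.** *For admissible $Y$ and $Y'$, restriction to $\mathfrak t^{rs}$ gives an isomorphism*
$$\mathcal E^\bullet(\mathbf G(Y),\mathbf G(Y'))\cong\underline{\mathrm{Hom}_k(Y,S\otimes Y')}^{\,\natural}.$$

*Proof.* By (4.3), it suffices to show that the left side is saturated. We may assume that $Y=k[W/W_P]\otimes N$ and $Y'=k[W/W_{P'}]\otimes N'$. The module $N''=\mathrm{Hom}_k(N,N')$ is flat, because $k$ is noetherian.

Let $Z$ be the fibre product of $\mu_P$ and $\mu_{P'}$, with its maps $p:Z\to\mathfrak g$ and $a:Z\to\mathrm{pt}$. Adjunction and proper base change give
$$R\mathcal Hom(\mathbf G(Y),\mathbf G(Y'))\cong Rp_*\,a^!N''[-2\dim\mathfrak g].$$
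Stratify $Z$ by the preimages of the $G$-orbits in $G/P\times G/P'$. Each stratum is $G\times^J\mathrm{Lie}(J)$ with $J=P\cap wP'w^{-1}$, so it is smooth of dimension $\dim\mathfrak g$. Hence the complex above has a finite filtration whose graded pieces are the direct images of $\underline{N''}$ from the strata.

The group $J$ is the semidirect product of its unipotent radical and a Levi subgroup $L\supset T$ of $G$. On $\mathrm{Lie}(J)$, the map $\chi$ factors through the projection to $\mathfrak l$. So the stratum contributes the sheaf associated with $O\mapsto H_L^\bullet(\mathfrak l\cap\mathfrak g_O,N'')$. We claim that restriction to $\mathfrak t$ identifies this sheaf with $(q_*\underline{S\otimes N''})^{W_L}$.

Let $O$ be the image of a small ball about $z\in\mathfrak t$. By Luna's slice theorem,
$$\mathfrak l\cap\mathfrak g_O=\coprod_{z'\in W_L\backslash Wz}L\times^{L_{z'}}\Omega_{z'},$$
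where $L_{z'}$ is the centralizer and $\Omega_{z'}\subset\mathfrak l_{z'}$ is star-shaped about $z'$. The equivariant cohomology of this set is $\prod_{z'}H^\bullet(BL_{z'},N'')$. By (4.1) and flatness it equals $\prod_{z'}(S\otimes N'')^{W_{L_{z'}}}$, which proves the claim.

Each contribution is thus saturated and concentrated in even degrees. The long exact sequences of the filtration break into short ones, and $\mathcal E^\bullet$ is an iterated extension of saturated sheaves. ∎

**Corollary 4.4.** *If $Y$ is admissible of finite rank, then $\mathrm{REnd}(\mathbf G(Y))$ is even. Restriction to any point of $\mathfrak t^{rs}$ identifies its cohomology ring with $(S\otimes\mathrm{End}_kY)^W$. In particular, $H^\bullet(\mathcal R_G)\cong k[W]\#S$.*

*Proof.* The cohomology is computed by Proposition 4.3, Lemma 4.2 and (4.2). As a $k$-module it is a sum of modules (4.1), indexed by double cosets, so it is free. For $Y=k[W]$ it consists of the matrices $(h_{v,w})_{v,w\in W}$ over $S$ with $h_{yv,yw}=y(h_{v,w})$. The map $h\mapsto\sum_wh_{1,w}\,w$ is a ring isomorphism onto the smash product. ∎

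**Lemma 4.5.**

1. *Formality of $\mathcal R_G$ is preserved by extension of scalars and by products of groups.*
2. *If $G'\to G$ is a central isogeny whose degree is a unit in $k$, then $\mathcal R_G\simeq\mathcal R_{G'}$.*
3. *If $\mathcal R_{G\times GL_1}$ is formal, then so is $\mathcal R_G$.*

*Proof.* Extension of scalars, exterior product and restriction of equivariance induce morphisms of dg-rings. Evaluating at a point of $\mathfrak t^{rs}$ and using Corollary 4.4, we see that they are quasi-isomorphisms. This proves (1) and (2).

For (3), let $H=H^\bullet(\mathcal R_G)$, and choose a formality isomorphism inducing the identity on cohomology. Then $\mathcal R_G\to\mathcal R_{G\times GL_1}\simeq H\otimes k[x]\to H$ is a quasi-isomorphism. ∎

## 5. Formality for the classical groups

In this section $(G,k)$ is classical and $V$ is the standard representation. We use the usual coordinates $\mathfrak t=\mathbb C^n$ and $S=k[x_1,\dots,x_n]$. The nonzero weights of $V$ are the $x_i$ for $GL_n$, and the $\pm x_i$ for the other groups. For $GL_n$, all references to the sign change $z\mapsto-z$ and to the loops $b_i$ below are to be omitted.

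The plan is as follows.

1. Pass to an open set $U^n\subset\mathfrak t$, and map $S$ equivariantly to the group ring of $\pi_1(U^n)$.
2. Construct a twisting sheaf $\mathcal K$ whose monodromy involves the classes $x_i$.
3. Construct a sheaf $\mathbf M$ on which the ring $H^\flat$ acts.
4. Show that $\mathrm{RHom}(\mathbf M,\mathbf G(Y)\otimes\mathcal K)$ is, after completion, free of rank one, and apply Proposition 3.1.

### 5.1. An open subset of the Cartan subalgebra

Let $U=\mathbb C\setminus\{1\}$ for $GL_n$, and $U=\mathbb C\setminus\{1,-1\}$ otherwise. Put $\mathfrak c^\circ=U^n/W$. Then $\mathfrak g^\circ=\chi^{-1}(\mathfrak c^\circ)$ is the set of $\xi\in\mathfrak g$ for which $1-\xi$ is invertible on $V$.

Let $\pi=\pi_1(U,0)^n$ and $\Gamma=\pi\rtimes W$. Taking the stalk at $0$ identifies $W$-equivariant local systems on $U^n$ with $k[\Gamma]$-modules. We write $\mathcal L_N$ for the local system attached to a module $N$.

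Let $a$ be a counterclockwise loop about $1$ in the right half-plane, based at $0$, and let $b$ be its image under the sign change. These loops freely generate $\pi_1(U,0)$. Write $a_i,b_i\in\pi$ for their copies in the $i$th factor. Different factors commute, so there is a $W$-equivariant ring homomorphism
$$\iota:S\to k[\pi],\qquad \iota(x_i)=\begin{cases}a_i-1&\text{for }GL_n,\\ \tfrac12(a_i-b_i)&\text{otherwise.}\end{cases}\tag{5.1}$$

For $\mathrm{Re}\,\zeta>0$, let $U_\zeta\subset U$ be the complement of the ray $1+\mathbb R_{\ge0}\zeta$ and of its image under the sign change. It is simply connected and contains $0$. The sets $O_\zeta=U_\zeta^n/W$ form an open cover of $\mathfrak c^\circ$. On $U_\zeta^n$, the local system $\mathcal L_N$ is equivariantly isomorphic to $\underline N$.

**Lemma 5.1.** *If the $\Gamma$-module $N$ is coinduced from a $W$-module $N_0$, then $H^i(\mathfrak c^\circ,\mathcal L_N^\natural)=0$ for $i>0$.*

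*Proof.* The universal cover $\widetilde U$ is a plane or a disc, and we place the base point at its origin. The lift of the sign change that fixes the origin is holomorphic with derivative $-1$, so it is $z\mapsto-z$. Thus $\widetilde U^n$ is $W$-equivariantly homeomorphic to $\mathfrak t$.

Let $\varpi:\widetilde U^n/W\to\mathfrak c^\circ$ be the projection. Then $\mathcal L_N^\natural=\varpi_*(\underline{N_0}^\natural)$. For a small ball $\mathsf B$ about $z\in U^n$, the preimage of $q(\mathsf B)$ under $\varpi$ is a disjoint union of quotients $\mathsf B/W'$, where $W'$ fixes $z$. By Lemma 4.2 the higher direct images vanish. So the group in question is $H^i(\widetilde U^n/W,\underline{N_0}^\natural)$, which is zero by Lemma 4.2 again. ∎

### 5.2. A twisting sheaf

The class $\kappa$ used below is the usual degree three twisting of a group acting on itself by conjugation, as in [FHT].

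**Lemma 5.2.** *There is a $G$-equivariant locally constant sheaf $\mathcal K$ of free rank one dg-modules over $\mathbb Z[u]$ on $\mathfrak g^\circ$ with the following properties. Put $\mathcal K_\nu=\mathcal K\otimes_{\mathbb Z[u]}k_\nu$.*

1. *The sheaf $\mathcal K$ is equivariantly trivial on each $\mathfrak g_{O_\zeta}$.*
2. *The local system $\mathcal H_T(\mathcal K_\nu)$ on $U^n$ corresponds to the $\Gamma$-module $S_\nu=S\otimes k_\nu$. Here $W$ acts as usual, and $\pi$ acts through a homomorphism $\varepsilon:\pi\to(\prod_iS^{2i}u^i)^\times$, independent of $\nu$, with*
$$\varepsilon(a_i)\equiv1+x_iu,\qquad\varepsilon(b_i)\equiv1-x_iu\pmod{u^2}.$$

*Proof.* Let $X$ be the homotopy quotient of $GL(V)$ by conjugation. It is the free loop space of $BGL(V)$. Evaluation followed by integration over the circle gives a derivation
$$\tau:H^\bullet(BGL(V),\mathbb Z)\to H^{\bullet-1}(X,\mathbb Z).$$
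The images $\tau(c_i)$ of the Chern classes restrict to exterior generators of $H^\bullet(GL(V),\mathbb Z)$. By Leray–Hirsch, $H^\bullet(X,\mathbb Z)$ is torsion-free.

Put $\kappa=c_1\tau(c_1)-\tau(c_2)\in H^3(X,\mathbb Z)$. Let $D\subset GL(V)$ be the diagonal torus, with standard classes $\theta_l\in H^1(D)$ and $y_l\in H^2(BD)$. Since $\tau(y_l)=\theta_l$, the restriction of $\kappa$ to $D\times BD$ is $\sum_l\theta_ly_l$.

Let $\mathsf P$ be the classifying space of the identity component of the space of units of the commutative dg-ring $\mathbb Z[u]$. A map $X\to\mathsf P$ defines an equivariant locally constant sheaf of free rank one $\mathbb Z[u]$-modules on $GL(V)$. The space $\mathsf P$ is an infinite loop space whose homotopy groups are $\mathbb Z$ in degrees $3,5,7,\dots$ and zero otherwise. As for any simply connected $H$-space of finite type, its Postnikov invariants have finite order. Their pullbacks to $X$ therefore vanish, and $\kappa:X\to K(\mathbb Z,3)$ lifts, one stage at a time, to a map $X\to\mathsf P$. Let $\mathcal K$ be the pullback of the resulting sheaf under
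$$\mathfrak g^\circ\to GL(V),\qquad\xi\mapsto1-\xi.$$

The image of $\mathfrak g_{O_\zeta}$ lies in the set of matrices with no eigenvalue on the ray $-\mathbb R_{\ge0}\zeta$. This set contracts equivariantly to the scalar $\zeta$, so its homotopy quotient is $BGL(V)$. That space has a cell structure with only even cells, and $\mathsf P$ has only odd homotopy groups. Hence every map $BGL(V)\to\mathsf P$ is null-homotopic. This proves (1).

Fix a $G$-equivariant trivialization of $\mathcal K$ at $0$. It identifies the stalk of $\mathcal H_T(\mathcal K_\nu)$ with $S_\nu$ as a $W$-module. Along a loop $\gamma$ in $U^n$ we get a sheaf on $S^1\times BT$, glued from the trivial one by a unit $\varepsilon(\gamma)$ with constant term $1$. Up to a universal sign, the coefficient of $u$ is the integral of $\kappa$ over $\gamma$. This integral is
$$\sum_\lambda(\text{winding number of }1-\lambda\text{ along }\gamma)\cdot\lambda,$$
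where $\lambda$ runs over the weights of $V$. It equals $x_i$ for $\gamma=a_i$ and $-x_i$ for $\gamma=b_i$. Replacing $\kappa$ by $-\kappa$ if necessary, we obtain (2). ∎

### 5.3. A bimodule

Fix an admissible module $Y$ of finite rank. Put $\mathcal R=\mathrm{REnd}(\mathbf G(Y))$ and $H=(S\otimes\mathrm{End}_kY)^W$. Let $Q=k[\pi]\otimes Y$ be the $\Gamma$-module induced from $Y$. The ring $H^\flat$ acts on $Q$ by $\Gamma$-endomorphisms: an element $h=\sum s\otimes\varphi$ acts by
$$\gamma\otimes y\mapsto\sum\gamma\,\iota(s)\otimes\varphi(y).\tag{5.2}$$

**Lemma 5.3.** *The $W$-module $Q$ is admissible. There is an object $\mathbf M\in D_G(\mathfrak g^\circ)$, isomorphic to $\mathbf G(Q)$ over each $O_\zeta$, whose restriction to $U^n\cap\mathfrak t^{rs}$ is $\mathcal L_Q$. The action (5.2) lifts to a morphism of dg-rings $H^\flat\to\mathrm{REnd}(\mathbf M)$.*

*Proof.* The sign change fixes no nontrivial element of $\pi_1(U,0)$. So there is an injection of sets $\pi_1(U,0)\to\mathbb C$ compatible with it, and hence a $W$-equivariant injection $\pi\to\mathfrak t$. The stabilizers in $W$ of elements of $\pi$ are therefore parabolic subgroups. Intersections of parabolic subgroups are parabolic, so the same holds for $\pi\times W/W_P$. Thus $Q$ is admissible.

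Apply Proposition 4.3 and (4.2) over any open set $O\subset\mathfrak c$. They show that $\mathbf G(Q)$ has no endomorphisms of negative degree there. They also show that its endomorphisms of degree zero are exactly the equivariant endomorphisms of $\underline Q$ on $q^{-1}(O)$. In particular its automorphism spaces are discrete. The transition functions of $\mathcal L_Q$ for the cover $\{U_\zeta^n\}$ therefore form a descent datum for the objects $\mathbf G(Q)|_{\mathfrak g_{O_\zeta}}$, with no higher coherences to supply. Let $\mathbf M$ be the glued object.

We have $\mathcal E^i(\mathbf M,\mathbf M)=0$ for $i<0$, and $\mathcal E^0(\mathbf M,\mathbf M)=\mathcal End(\mathcal L_Q)^\natural$. The required morphism is the composite
$$H^\flat\to\mathrm{End}_\Gamma(Q)\simeq\tau_{\le0}\mathrm{REnd}(\mathbf M)\to\mathrm{REnd}(\mathbf M).\qquad∎$$

For $G=GL_n$ and $Y=k[W]$, the map $\xi\mapsto 1-\xi$ identifies $\mathbf M$ with a familiar object: the parabolic induction of the universal local system on $T$.

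**Theorem 5.4.** *Let $(G,k)$ be classical and let $Y$ be admissible of finite rank. Then $\mathrm{REnd}(\mathbf G(Y))$ is formal. In particular, $\mathcal R_G$ and $\mathrm{REnd}(\bigoplus_P\mathbf A_P)$ are formal.*

*Proof.* Put
$$\mathcal B_\nu=\mathrm{RHom}_{D_G(\mathfrak g^\circ)}(\mathbf M,\mathbf G(Y)\otimes\mathcal K_\nu).$$
By Lemma 5.3, these form an inverse system of $(\mathcal R\otimes k_\nu,H^\flat)$-bimodules. We compute their cohomology.

Over $O_\zeta$, the first argument is $\mathbf G(Q)$ and the second is a finite sum of shifts of $\mathbf G(Y)$. By Proposition 4.3, the sheaf $\mathcal E^\bullet(\mathbf M,\mathbf G(Y)\otimes\mathcal K_\nu)$ is saturated. It is therefore determined by (4.3), and Lemma 5.2(2) gives
$$\mathcal E^\bullet(\mathbf M,\mathbf G(Y)\otimes\mathcal K_\nu)\cong\mathcal L_N^\natural,\qquad N=\mathrm{Hom}_k(Q,S_\nu\otimes Y).$$
Since $Q$ is induced from $W$, each graded piece of $N$ is coinduced from $W$. Lemma 5.1 and (4.2) now give
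$$H^\bullet(\mathcal B_\nu)=\mathrm{Hom}_\Gamma(Q,S_\nu\otimes Y)=\mathrm{Hom}_W(Y,S_\nu\otimes Y)=H\otimes k_\nu.\tag{5.3}$$
The first identification is restriction to the regular semisimple locus. So it turns the two actions into composition on the left and on the right.

By (5.3), $H^\bullet(\mathcal B_\nu)$ is a free left $H\otimes k_\nu$-module on the element
$$\beta:\gamma\otimes y\mapsto\varepsilon(\gamma)\otimes y.$$
These generators are compatible as $\nu$ varies, and the transition maps on cohomology are surjective. Hence the $(\widehat{\mathcal R},H^\flat)$-bimodule $\mathcal B=\varprojlim\mathcal B_\nu$ is free on $\beta$ as a left $\widehat{\mathcal R}$-module. Its right action is then a morphism of dg-rings
$$\phi:H^\flat\to\mathrm{REnd}_{\widehat{\mathcal R}}(\mathcal B)^{op}\simeq\widehat{\mathcal R},$$
characterized on cohomology by $\beta\circ h=\phi(h)\circ\beta$.

Extend $\varepsilon$ linearly to $k[\pi]$. By (5.2),
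$$\phi\Big(\sum s\otimes\varphi\Big)=\sum\varepsilon(\iota(s))\otimes\varphi.$$
By (5.1) and Lemma 5.2, $\varepsilon(\iota(x_i))\equiv x_iu$ modulo $u^2$. So $\varepsilon(\iota(s))\equiv su^d$ modulo $u^{d+1}$ for all $s\in S^{2d}$. Proposition 3.1 now applies. ∎

**Theorem 5.5.** *For every commutative noetherian ring $k$ of finite global dimension, there is an equivalence of triangulated categories*
$$D^b_{GL_n,c}(\mathcal N,k)\cong\mathcal D^{dg}_{per}\Big(\big(\mathrm{Mat}_n(k[x])^{\otimes n}\big)^{\mathfrak S_n}\Big),$$
*where $\deg x=2$, the tensor power is taken over $k$, and the differential is zero.*

*Proof.* Take $Y=(k^n)^{\otimes n}$. Its weight spaces are the modules $k[W/W_{P_\lambda}]$, where $\lambda\in\mathbb Z_{\ge0}^n$ has sum $n$ and $P_\lambda$ has blocks of sizes $\lambda_i$. The ring in the statement is $(S\otimes\mathrm{End}_kY)^W$. By Theorem 5.4 and (2.1), it remains to see that the $\mathbf A_{P_\lambda}$ generate $D^b_{GL_n,c}(\mathcal N,k)$ as a thick subcategory.

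For every nilpotent orbit $\mathcal O$ of $GL_n$, some $G\times^{P_\lambda}\mathfrak u_{P_\lambda}$ maps onto $\overline{\mathcal O}$, and does so isomorphically over $\mathcal O$. By induction on $\dim\mathcal O$, the subcategory contains the extension by zero of $\underline k_{\mathcal O}$. The stabilizers are connected, so equivariant local systems on $\mathcal O$ are constant. Finitely generated $k$-modules have finite projective resolutions. Hence these extensions by zero generate the whole category. ∎

## 6. The derived Springer correspondence

The primes that are *not very good* for $G$ are read off from its simple factors. They are the divisors of $n$ in type $A_{n-1}$; the prime $2$ in types $B$, $C$, $D$; the primes $2,3$ in types $G_2$, $F_4$, $E_6$, $E_7$; and the primes $2,3,5$ in type $E_8$.

### 6.1. Reduction to a Levi subgroup

For the exceptional groups we use a Levi subgroup whose Weyl group contains a Sylow subgroup of $W$. Such Levi subgroups also play a role in [AHJR].

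**Lemma 6.1.** *Let $M\supset T$ be the Levi subgroup of a parabolic $P\supset B$. There is a morphism $\mathcal R_M\to\mathcal R_G$ inducing the inclusion $k[W_M]\#S\subset k[W]\#S$. If $[W:W_M]$ is a unit in $k$, then $\mathcal R_G\otimes_{\mathcal R_M}\mathcal R_G\to\mathcal R_G$ has a section in the derived category of bimodules.*

The proof is in the appendix.

**Lemma 6.2.** *Let $G$ be simply connected and almost simple of exceptional type, and let $p$ be very good for $G$. There is a standard Levi subgroup $M$ such that $p\nmid[W:W_M]$ and $\mathcal R_M$ is formal over $\mathbb Z_{(p)}$.*

*Proof.* If $p\nmid|W|$, take $M=T$, which is a product of copies of $GL_1$. The remaining pairs are $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. In each case $p^2\nmid|W|$, and we take $M$ of type $A_{p-1}$.

The derived group of $M$ is $SL_p$, and its standard representation extends to some $\rho:M\to GL_p$. We claim that $\det\rho$ is not a $p$th power in the character group $X^*(M)$. If $\det\rho=\psi^p$, then $\rho\otimes\psi^{-1}$ is a retraction $M\to SL_p$, so $p$ divides $|\pi_0Z(M)|$. This is impossible, because $Z(M)=Z(G)Z(M)^\circ$ and $|Z(G)|\le3$.

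Let $r$ be the rank of $G$. By the claim, we can choose $r-p$ characters which, together with $\det\rho$, span a sublattice of $X^*(M)$ of index prime to $p$. With $\rho$ they define a central isogeny $M\to GL_p\times GL_1^{r-p}$ of degree prime to $p$. We conclude by Theorem 5.4 and Lemma 4.5. ∎

**Theorem 6.3.** *Suppose that $G=GL_n$, or that every prime which is not very good for $G$ is invertible in $k$. Then $\mathcal R_G$ is formal, with cohomology ring $k[W]\#S$.*

*Proof.* The cohomology is given by Corollary 4.4, and the case of $GL_n$ by Theorem 5.4. In the other case, $G$ receives a central isogeny of invertible degree from the product of a torus and of simply connected almost simple groups. By Lemma 4.5, we may assume that $G$ is simply connected and almost simple.

Theorem 5.4 covers $Sp_{2n}$. Together with Lemma 4.5 it covers $SL_n$ and the spin groups, through the isogenies $SL_n\times GL_1\to GL_n$ and $\mathrm{Spin}_m\to SO_m$. So let $G$ be exceptional, of rank $r\le8$. By extension of scalars, we may take $k=\mathbb Z[1/30]$ in type $E_8$ and $k=\mathbb Z[1/6]$ otherwise. Put $H=k[W]\#S$. We need two observations.

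First, complex conjugation for the split real form acts on $G$ and $\mathfrak g$, preserves $T$ and $B$, and commutes with $\mu_B$. This gives an action of $\mathbb Z/2$ on $\mathcal R_G$. Conjugation fixes the Borel subgroups containing $T$, and acts by $-1$ on $\pi_1(T)$. Restricting to a real point of $\mathfrak t^{rs}$, we see that it acts on $H^{2i}$ by $(-1)^i$. Since $2$ is a unit, the action is an additional $\mathbb Z/2$-grading of $\mathcal R_G$, and we choose a minimal model that respects it. The operation $m_{2d+2}$ has degree $-2d$, so it vanishes for odd $d$.

Second, the Koszul bimodule resolution of $S$ is $W$-equivariant. Inducing it gives a resolution of $H$ by the bimodules
$$(H\otimes H^{op})\otimes_{k[W]}\textstyle\bigwedge^b(S^2),\qquad0\le b\le r,$$
where $S^2$ is the degree two part of $S$. Resolving each exterior power over $k[W]$, we get a resolution of $H$ by finitely generated free bimodules with generators in degrees at most $2r$. Therefore $HH^{\bullet,-2d}(H,H)=0$ for $d>r$, and Hochschild cohomology commutes with localization of $k$.

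Now let $d>0$ be even, put $n=2d+2$, and suppose that $m_j=0$ for $2<j<n$. If $d>r$, then $[m_n]=0$ by the second observation. Otherwise $d\in\{2,4,6,8\}$, so $d$ is a unit in $k$. Lemmas 6.1 and 6.2 and Proposition 3.2 show that $d\,[m_n]$ vanishes after localization at every maximal ideal of $k$. So again $[m_n]=0$.

We remove $m_n$ by an isomorphism whose higher component has degree $-2d$. This respects the additional grading, so the process can be repeated. The arities of these components tend to infinity. Hence the composite of the isomorphisms converges, and it identifies $(H,m)$ with $(H,m_2)$. ∎

**Theorem 6.4 (Modular derived Springer correspondence).** *Let $G$ be a complex connected reductive group, and let $k$ be a commutative noetherian ring of finite global dimension. Suppose that $G=GL_n$, or that every prime which is not very good for $G$ is invertible in $k$. Then there is an equivalence of triangulated categories*
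$$D^b_{G,\mathrm{Spr}}(\mathcal N,k)\cong\mathcal D^{dg}_{per}\big(k[W]\,\#\,H_G^\bullet(\mathscr B,k)\big).$$
*It lifts to the enhancements and takes $\mathbf A$ to the free module of rank one.*

*Proof.* Apply (2.1) to $F=\mathbf A$, and use $\mathrm{REnd}(\mathbf A)\simeq\mathcal R_G$ and Theorem 6.3. ∎

### 6.2. A counterexample

**Proposition 6.5.** *If $k$ is a field of characteristic $2$, then $\mathcal R_{SL_2}$ is not formal.*

*Proof.* The cone $\mathcal N$ consists of $0$ and one further orbit $\mathcal O$, whose stabilizer is $\{\pm1\}\times\mathbb G_a$. Let $\widetilde{\mathcal N}$ be the Springer resolution. The maps of equivariant cochain algebras
$$C^\bullet_G(\mathrm{pt})\to C_G^\bullet(\widetilde{\mathcal N})\to C_G^\bullet(\mathcal O)$$
induce $k[c]\subset k[x]\subset k[z]$ on cohomology, where $\deg z=1$, $x=z^2$ and $c=x^2$. These are free associative algebras, so the diagram is formal.

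By open–closed gluing [Lu, §A.8], a sheaf on $\mathcal N$ is given by its restrictions to the two orbits and an attaching map. On the objects whose restrictions lie in the thick subcategories generated by the constant sheaves, taking equivariant sections is fully faithful. It yields triples consisting of a $k[c]$-module, a $k[z]$-module, and a $k[c]$-linear map from the first to the second. The triple of $\mathbf A[-2]$ is the inclusion $i:k[x]\to k[z]$.

Both modules in this triple are free. So $\mathcal R_{SL_2}$ is quasi-isomorphic to
$$\mathcal D=\mathrm{End}_{k[c]}(k[x])\ \oplus\ k[z]\ \oplus\ \mathrm{Hom}_{k[c]}(k[x],k[z])[-1],$$
with
$$(f,g,h)(f',g',h')=(ff',\,gg',\,gh'+hf'),\qquad d(f,g,h)=(0,\,0,\,if+gi).$$
Let $\partial=d/dx$, which is $k[c]$-linear, and put $\eta=(0,0,z\partial)$. This is a cycle of degree zero with $\eta^2=0$. It is not a boundary, because $d$ vanishes in degree $-1$. By Corollary 4.4, $H=H^\bullet(\mathcal D)$ is commutative and $H^0=k[\eta]/(\eta^2)$.

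The morphism $H^0\simeq\tau_{\le0}\mathcal D\to\mathcal D$ is canonical. So the spectral sequence
$$HH^\bullet(H^0,H)\Rightarrow HH^\bullet(H^0,\mathcal D)$$
is an invariant of $\mathcal D$, and it degenerates if $\mathcal D$ is formal. By the periodic resolution of $H^0$, it is the spectral sequence of $\mathcal D[t]$, with $\deg t=1$ and differential $d+t[\eta,-]$. Its third page is $H[t]$, since $H$ is commutative and even.

Take the cycle $h_0=(x,z^2,0)$, and put $h_1=(0,z,0)$ and $h_2=(x\partial,0,0)$. Using $x\partial+\partial x=1$ and $\partial x\partial=\partial$, we find
$$[\eta,h_0]=dh_1,\qquad[\eta,h_1]=dh_2,\qquad[\eta,h_2]=\eta.$$
Hence $d_3[h_0]=t^3\eta\ne0$, and $\mathcal D$ is not formal. ∎

## Appendix A. Proof of Lemma 6.1

Write $\mathcal R=\mathcal R_G$ and $\mathcal R'=\mathcal R_M$, with cohomology rings $H$ and $H'$. We construct a trace $\mathcal R\to\mathcal R'$, and then argue as for group algebras.

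### A.1. A trace map

Let $I:D_M(\mathfrak m)\to D_G(\mathfrak g)$ be parabolic induction, that is, pullback along $\mathfrak p\to\mathfrak m$ followed by $R\mu_{P*}$. By base change, it takes the Grothendieck sheaf $\mathbf G'$ of $M$ to $\mathbf G$. This defines the morphism $\mathcal R'\to\mathcal R$.

Choose $z\in\mathfrak t$ with centralizer $M$. Let $\mathsf B$ be a $W_M$-stable ball about $z$ on which no root outside $M$ vanishes. Let $\mathfrak m'\subset\mathfrak m$ be the preimage of $\mathsf B/W_M$ under the adjoint quotient map of $M$.

For $\xi\in\mathfrak m'$, the operator $\mathrm{ad}\,\xi$ is invertible on $\mathfrak g/\mathfrak p$, so $\mu_P$ is étale at $[1,\xi]$. The section $\xi\mapsto[1,\xi]$ is therefore an open and closed embedding $\mathfrak m'\to\mu_P^{-1}(\mathfrak m')$. By proper base change, the functor $F\mapsto F|_{\mathfrak m'}$ is a direct summand of $F\mapsto I(F)|_{\mathfrak m'}$, as a functor to $D_M(\mathfrak m')$.

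Restricting an endomorphism of $\mathbf G$ to $\mathfrak m'$ and taking its component on this summand gives a map of $\mathcal R'$-bimodules
$$\mathrm{tr}:\mathcal R\to\mathrm{REnd}(\mathbf G'|_{\mathfrak m'})\xleftarrow{\ \sim\ }\mathcal R'.$$
The second arrow is a quasi-isomorphism by Proposition 4.3 and Lemma 4.2, applied to $M$.

At a point of $\mathsf B\cap\mathfrak t^{rs}$, the summand is $k[W_M]\subset k[W]$, and its complement is spanned by the other elements of $W$. In the matrix description of Corollary 4.4, $\mathrm{tr}$ therefore takes the $W_M\times W_M$ block. The image of an element of $H'$ preserves the decomposition and acts on the summand by that same element. Reading off first rows, we see that $H'\to H$ is the standard inclusion and that
$$\mathrm{tr}\Big(\sum_{w\in W}s_ww\Big)=\sum_{w\in W_M}s_ww.$$

### A.2. The section

The trace defines a map of $\mathcal R$-bimodules
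$$\Theta:\mathcal R\otimes_{\mathcal R'}\mathcal R\to\mathrm{RHom}_{\mathcal R'}(\mathcal R,\mathcal R),\qquad f\otimes g\mapsto\big(h\mapsto f\,\mathrm{tr}(gh)\big),$$
where the target consists of maps of right modules. Let $w$ run over representatives of $W/W_M$. These form a basis of $H$ as a right $H'$-module, their inverses form a basis as a left module, and
$$h=\sum_ww\,\mathrm{tr}(w^{-1}h)\qquad\text{for all }h\in H.$$
So $\Theta$ is a quasi-isomorphism, and on cohomology it takes $\sum_ww\otimes w^{-1}$ to the identity.

Now consider the composite of bimodule maps
$$\mathcal R\to\mathrm{RHom}_{\mathcal R'}(\mathcal R,\mathcal R)\xrightarrow{\ \Theta^{-1}\ }\mathcal R\otimes_{\mathcal R'}\mathcal R\to\mathcal R,$$
in which the first map is left multiplication. On cohomology it sends $1$ to $\sum_www^{-1}=[W:W_M]$. If this index is a unit, the composite is an isomorphism, and so the last map has a section. ∎

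## References

[Ac] P. Achar, *Perverse sheaves and applications to representation theory*, Math. Surveys Monogr. 258, AMS, 2021.

[AHJR] P. Achar, A. Henderson, D. Juteau and S. Riche, *Modular generalized Springer correspondence III: exceptional groups*, Math. Ann. 369 (2017), 247–300.

[AR] P. Achar and S. Riche, *Modular perverse sheaves on flag varieties II: Koszul duality and formality*, Duke Math. J. 165 (2016).

[An] J. Antor, *Formality in the Deligne–Langlands correspondence*, arXiv:2302.11010.

[BL] J. Bernstein and V. Lunts, *Equivariant sheaves and functors*, Lecture Notes in Math. 1578, Springer, 1994.

[CG] N. Chriss and V. Ginzburg, *Representation theory and complex geometry*, Birkhäuser, 1997.

[ES] J. N. Eberhardt and C. Stroppel, *Motivic Springer theory*, arXiv:2109.00305.

[EKMM] A. Elmendorf, I. Kriz, M. Mandell and J. P. May, *Rings, modules, and algebras in stable homotopy theory*, Math. Surveys Monogr. 47, AMS, 1997.

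[Em] C. Emprin, *Kaledin classes and formality criteria*, arXiv:2404.17529.

[EH] C. Emprin and G. Horel, *Weight structures and formality*, arXiv:2406.19142.

[FHT] D. Freed, M. Hopkins and C. Teleman, *Loop groups and twisted K-theory I*, J. Topol. 4 (2011).

[Gu] S. Gunningham, *A derived decomposition for equivariant D-modules*, arXiv:1705.04297.

[Ju] D. Juteau, *Modular Springer correspondence and decomposition matrices*, thesis, Université Paris 7, 2007.

[Ka] D. Kaledin, *Some remarks on formality in families*, Mosc. Math. J. 7 (2007).

[KS] M. Kashiwara and P. Schapira, *Sheaves on manifolds*, Springer, 1990.

[LH] K. Lefèvre-Hasegawa, *Sur les $A_\infty$-catégories*, thesis, Université Paris 7, 2003.

[Li] P. Li, *Derived categories of character sheaves*, arXiv:1803.04289.

[Lu] J. Lurie, *Higher algebra*, 2017.

[MM] R. Maksimau and A. Minets, *KLR and Schur algebras for curves and semi-cuspidal representations*, arXiv:2010.01419.

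[Man] M. Manetti, *On some formality criteria for DG-Lie algebras*, arXiv:1310.3048.

[Mau] C. Mautner, *A geometric Schur functor*, arXiv:1210.3635.

[MSZ] A. Milivojević, J. Stelzig and L. Zoller, *Formality is preserved under domination*, arXiv:2306.12364.

[PV] A. Polishchuk and M. Van den Bergh, *Semiorthogonal decompositions of the categories of equivariant coherent sheaves for some reflection groups*, arXiv:1503.04160.

[RSW] S. Riche, W. Soergel and G. Williamson, *Modular Koszul duality*, arXiv:1209.3760.

[Ri] L. Rider, *Formality for the nilpotent cone and a derived Springer correspondence*, Adv. Math. 235 (2013), 208–236.

[RR] L. Rider and A. Russell, *Formality and Lusztig's generalized Springer correspondence*, arXiv:1708.07783.

[So] M. Solleveld, *Graded Hecke algebras and equivariant constructible sheaves on the nilpotent cone*, arXiv:2205.07490.

[We] J. Weidner, *Modular equivariant formality*, arXiv:1312.4776.
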